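\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Rm}{\textup{(R$^-$)}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
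\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the bound on abelian composition factors\\ of finite rational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Liu and Xiong recently showed that $C_2$, $C_3$ and $C_5$ are the only
abelian simple groups that occur as composition factors of finite rational
groups. We give a much shorter proof. It treats all primes $p\geq7$ together,
and so does not use Thompson's earlier bound $p\leq11$.
\end{abstract}

\section{Introduction}

An element $g$ of a finite group is \emph{rational} if it is conjugate to every
generator of $\langle g\rangle$. The group is \emph{rational} if all its
elements are, or equivalently if its character table has rational entries.
By a theorem of Feit and Seitz \cite[Theorem~B]{FS}, a nonabelian composition
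factor of a rational group is alternating or lies in
\[
 \mathcal E=\{\PSp_4(3),\ \Sp_6(2),\ {\rm O}_8^+(2),\ \PSL_3(4),\ \PSU_4(3)\}.
\]
The study of composition factors of prime order $p$ goes back to Gow
\cite{Gow}, who obtained $p\leq5$ for solvable rational groups. Thompson
\cite{Thompson} obtained $p\leq11$ without assuming solvability. Guo, Liu and
Xiong \cite{GLX} then removed the primes $7$ and $11$. Their theorem, which has
since been used by Damele \cite{Damele} in his work on the $S_3$-conjecture, is
the subject of this paper.

\begin{theorem}[Guo--Liu--Xiong]\label{thm:main}
For a prime $p$, the group $C_p$ is a composition factor of some finite
rational group if and only if $p\in\{2,3,5\}$.
\end{theorem}

As in \cite{Thompson,GLX}, the problem is one about modules. A group $H$ acting
linearly on an $\F_p$-space $V$ has the \emph{eigenvector property} if each
$H$-orbit on $V$ is closed under multiplication by $\F_p^\times$. A rational
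group acts in this way on each of its abelian chief factors.

\begin{theorem}\label{thm:linear}
Let $p$ be a prime. If a finite rational group has the eigenvector property on
some nonzero finite-dimensional $\F_p$-module, then $p\leq5$.
\end{theorem}

For $p\leq11$ this is \cite[Theorem~1.2]{GLX}, and for $2$-groups it is due to
Deb\'on \cite{Debon}.

We use no result of \cite{GLX} or \cite{Thompson}, but our outline is that of
\cite{GLX}: pass to eigenspaces of normal elementary abelian $2$-subgroups,
keeping part of the character table rational, and then treat an extraspecial
and a nonsolvable case. From \cite{GLX} we also take the use of quartic
invariants, the count of isotropic eigenspaces, the count of values $B(v,gv)$
in characteristic $7$, and the appeal to James's symmetric forms. Four changes
make the proof short.
\begin{enumerate}
\item One statement about normal subgroups (Proposition~\ref{prop:normal})
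replaces the separate quartic constructions and the analysis of the Fitting
subgroup, the layer and the local actions.
\item In the extraspecial case, a plane of fixed vectors
(Lemma~\ref{lem:plane}) replaces the invariant of degree $8$ and the character
calculations in small rank.
\item A vector supported on two blocks (Lemma~\ref{lem:two-blocks}) replaces the
inductive recognition of the components through actions on tuples.
\item Self-centralizing cyclic subgroups (Lemma~\ref{lem:cyclic}) replace the
spin characters of symmetric groups.
\end{enumerate}

Like the proof in \cite{GLX}, ours depends on the classification of finite
simple groups through the Feit--Seitz theorem. Apart from standard facts, we
quote two further results.
\begin{itemize}[leftmargin=3.2em]
\item[(PS)] A primitive permutation group of degree $m$ that does not contain
$A_m$ has order less than $4^m$ (Praeger and Saxl \cite{PS}).
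\item[(HM)] Let $T$ be quasisimple with $|Z(T)|\leq2$ and $T/Z(T)\in\mathcal E$.
An absolutely irreducible symplectic representation of $T$ in characteristic
$p\geq7$ has degree at least $20$, and at least $28$ if
$T/Z(T)={\rm O}_8^+(2)$. This is read from the table of degrees and indicators
of Hiss and Malle \cite{HM}.
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:pairs} and~\ref{sec:quartic} concern arbitrary symplectic
groups with the eigenvector property. Rationality enters in
Section~\ref{sec:terminal}, which divides the problem into two cases.
Section~\ref{sec:extraspecial} settles the extraspecial case. In the other
case, Section~\ref{sec:recognition} places the components in the Feit--Seitz
list and Section~\ref{sec:components} rules them out. The two theorems are
deduced in Section~\ref{sec:proofs}.

\medskip
\noindent\textbf{Notation.}
In Sections~\ref{sec:pairs}--\ref{sec:components}, $p\geq7$ is a prime and $a$
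is a generator of $\F_p^\times$. Since $p-1\nmid8$,
\begin{equation}\label{eq:a}
 a^8\ne1.
\end{equation}
Symplectic forms over $\F_p$ are denoted by $B$. We write $Z=\{\pm1\}$ for the
scalar isometries of the space at hand, and say that a group acts \emph{by
signs} if its image lies in $Z$. If $K$ is a linear group and $U$ is a subspace,
then $K^U$ is the group induced on $U$ by the stabilizer of $U$ in $K$.

\section{Eigenvector pairs}\label{sec:pairs}

This section records two direct consequences of the eigenvector property in the
presence of an invariant form.

\begin{definition}
An \emph{eigenvector pair} $(K,V)$ consists of a nonzero finite-dimensional
symplectic $\F_p$-space $V$ and a group $Z\leq K\leq\Sp(V)$ with the
eigenvector property.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $(K,V)$ be an eigenvector pair, and suppose that $K$ permutes the nonzero
summands of $V=\bigoplus_\alpha V_\alpha$. Then the summands are pairwise
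orthogonal, and each $(K^{V_\alpha},V_\alpha)$ is an eigenvector pair.
\end{lemma}

\begin{proof}
Take nonzero vectors $u,w$ in different summands, and $h\in K$ with
$h(u+w)=a(u+w)$. Then $\{hu,hw\}=\{au,aw\}$, so $B(u,w)=\pm a^2B(u,w)$, and
$B(u,w)=0$ by \eqref{eq:a}. In particular, each summand is nondegenerate. An
element of $K$ with an eigenvector in $V_\alpha$ stabilizes $V_\alpha$, which
gives the last assertion.
\end{proof}

The second consequence is a weak form of the counting bound in \cite{GLX}.

\begin{lemma}\label{lem:count}
If $(K,V)$ is an eigenvector pair, then $|K|>|V|^{1/2}$.
\end{lemma}

\begin{proof}
The $a$-eigenspaces of the elements of $K$ cover $V$, and they are totally
isotropic because $a^2\ne1$. Hence $|V|-1\leq|K|(|V|^{1/2}-1)$.
\end{proof}

\section{Quartic invariants and normal subgroups}\label{sec:quartic}

Here we attach a quartic function to each simple algebra of endomorphisms, and
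use it to describe how normal subgroups act.

Let $(J,Y)$ be an eigenvector pair, and let $\cA$ be a simple subalgebra of
$\End(Y)$ containing $1$. Then $\cA$ is a full matrix algebra over a finite
field $F$. Let $\tau=\Tr_{F/\F_p}\circ\tr$ be the $\F_p$-trace on its simple
module. The pairing $(c,d)\mapsto\tau(cd)$ is nondegenerate, so for $v\in Y$ we
can define $\mu(v)\in\cA$ and $f_\cA(v)\in\F_p$ by
\[
 \tau(\mu(v)c)=B(v,cv)\quad\text{for all }c\in\cA,
 \qquad f_\cA(v)=\tau\bigl(\mu(v)^2\bigr).
\]

\begin{lemma}\label{lem:quartic}
Suppose that $J$ permutes a nonempty set of such subalgebras $\cA$ by
conjugation. Then there is no $v\in Y$ at which the functions $f_\cA$ all take
the same nonzero value.
\end{lemma}

\begin{proof}
The definition gives $f_\cA(av)=a^4f_\cA(v)$, and
$f_{h\cA h^{-1}}(hv)=f_\cA(v)$ for $h\in J$. Choosing $h$ with $hv=av$, we see
that a common value $c$ satisfies $a^4c=c$. Thus $c=0$.
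\end{proof}

To produce nonzero values we use the following fact. If $E$ is a finite field
of characteristic $p$ and $c\in E^\times$, then
\begin{equation}\label{eq:trace}
 \Tr_{E/\F_p}(t^4c)\ne0\quad\text{for some }t\in E.
\end{equation}
Indeed, the fourth powers span a subfield whose multiplicative group has index
at most $4$ in $E^\times$. For a proper subfield this index exceeds $p$, so the
fourth powers span $E$.

\begin{proposition}\label{prop:normal}
Let $(L,W)$ be an eigenvector pair with $L$ irreducible. Let $N=N_1\cdots N_r$,
where $r\geq1$ and the $N_i$ are subgroups of $L$ that centralize one another
and are permuted by $L$. Assume that $N$ is not an elementary abelian $2$-group,
and let $Y$ be a homogeneous component of the $N$-module $W$.
\begin{enumerate}
\item The $N$-module $Y$ is irreducible, and it has an $N$-invariant
nondegenerate alternating form that is bilinear over the field $F=\End_N(Y)$.
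\item All but one of the $N_i$ act on $Y$ by signs.
\item The only isometries of $Y$ commuting with $N$ are $\pm1$, and $C_L(N)$ is
an elementary abelian $2$-group.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=L^Y$. By Clifford's theorem and Lemma~\ref{lem:blocks}, $(J,Y)$ is an
eigenvector pair. Let $*$ be the adjoint involution of $B$ on $\End(Y)$, so that
$g^*=g^{-1}$ for $g\in J$. The image of $N$ spans a simple subalgebra of
$\End(Y)$. For now let $F$ denote its center, a field stable under $J$ and $*$.

\medskip
\noindent\textbf{Step 1: the involution is trivial on $F$.}
Suppose not. Let $F_0$ be its fixed field, and choose $c\in F^\times$ with
$c^*=-c$. The form $B(u,cw)$ is symmetric and nonzero, so $B(v,cv)\ne0$ for some
$v$. Thus the element $\mu=\mu(v)$ attached to the algebra $F$ is nonzero. Since
$B(v,d^*v)=-B(v,dv)$ for all $d\in F$, we have $\mu^*=-\mu$, and hence
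$\mu^2\in F_0^\times$. For $t\in F_0$ we have $\mu(tv)=t^2\mu$, so
\[
 f_F(tv)=2\Tr_{F_0/\F_p}(t^4\mu^2).
\]
By \eqref{eq:trace} this is nonzero for some $t$, against
Lemma~\ref{lem:quartic}.

It follows that $B=\Tr_{F/\F_p}\circ\beta$ on $Y$ for a unique $F$-bilinear form
$\beta$, which is nondegenerate, alternating and $N$-invariant. Also, an
isometry $c\in F$ satisfies $c^2=c^*c=1$, so $c=\pm1$.

\medskip
\noindent\textbf{Step 2: a tensor decomposition.}
Let $\cA_0=\End_N(Y)$, a full matrix algebra over $F$. For $i\geq1$, let $\cA_i$
be the $F$-span of the image of $N_i$. It is semisimple by Clifford's theorem,
and its center commutes with $N$ and so equals $F$. Thus
$\cA_0,\ldots,\cA_r$ are commuting full matrix algebras over $F$, and they
generate $\End_F(Y)$. Therefore
\[
 Y=X_0\otimes_F\cdots\otimes_FX_r,\qquad \cA_i=\End_F(X_i).
\]
Each $\cA_i$ is stable under $*$, which restricts to the adjoint involution of a
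nondegenerate symmetric or alternating form $\beta_i$ on $X_i$. The forms
$\beta$ and $\bigotimes\beta_i$ have the same adjoint involution, so after
rescaling they are equal.

Let $I$ be the set of $i$ for which $\beta_i$ is alternating. Then $|I|$ is odd.
Conjugation by $J$ permutes the $\cA_i$ and commutes with $*$. The type of
$\beta_i$ is determined by the dimensions of $\cA_i$ and of its self-adjoint
part, so $J$ permutes the $\cA_i$ with $i\in I$. Let $X_+$ be the tensor product
of the $X_i$ with $i\notin I$, with its symmetric form. (An empty product is
$F$.)

\medskip
\noindent\textbf{Step 3: $|I|=1$ and $\dim_FX_+=1$.}
Suppose not. For $i\in I$, choose $x_{i1},x_{i2}\in X_i$ with
$\beta_i(x_{i1},x_{i2})=1$. If $|I|\geq3$, choose a nonisotropic $y\in X_+$ and
put
\[
 v=\Bigl(\bigotimes_{i\in I}x_{i1}+\bigotimes_{i\in I}x_{i2}\Bigr)\otimes y.
\]
If $I=\{i\}$, choose a basis $y_1,y_2$ of a nondegenerate plane in $X_+$ and put
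$v=x_{i1}\otimes y_1+x_{i2}\otimes y_2$.

In both cases, for each $i\in I$ we can write
$v=x_{i1}\otimes y_1+x_{i2}\otimes y_2$, with $y_1,y_2$ in the product of the
factors other than $X_i$. The Gram matrix $(g_{jl})$ of $y_1,y_2$ is symmetric,
and its determinant $\delta$ is nonzero and independent of $i$. (In the first
case its diagonal entries are zero, and the other two equal the inner product
of $y$ with itself.) For $c\in\cA_i$ we have
$\beta(v,cv)=\sum_{j,l}g_{jl}\beta_i(x_{ij},cx_{il})$. So $\mu(v)\in\cA_i$ is the
map
\[
 x\longmapsto\sum_{j,l}g_{jl}\,\beta_i(x_{ij},x)\,x_{il}.
\]
It has matrix
$\bigl(\begin{smallmatrix}-g_{12}&g_{11}\\-g_{22}&g_{12}\end{smallmatrix}\bigr)$
on $\langle x_{i1},x_{i2}\rangle$ and is zero on the orthogonal complement.
Hence $\tr\mu(v)^2=-2\delta$, and
\[
 f_{\cA_i}(tv)=\Tr_{F/\F_p}(-2\delta t^4)\qquad(i\in I,\ t\in F).
\]
Again \eqref{eq:trace} contradicts Lemma~\ref{lem:quartic}.

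\medskip
Thus exactly one $X_i$ has dimension greater than $1$. If $i\geq1$ and
$\dim_FX_i=1$, then $N_i$ acts on $Y$ by isometries in $F$, and hence by signs.
This cannot hold for all $i\geq1$, for then $N$ would act by signs on every
homogeneous component and would be an elementary abelian $2$-group. So
$\dim_FX_0=1$, which proves (1) and (2). An isometry of $Y$ commuting with $N$
now lies in $F$ and equals $\pm1$. Applying this to every homogeneous component
gives (3).
\end{proof}

\section{Reduction to a $2$-terminal pair}\label{sec:terminal}

We now bring in rationality, following the refinement procedure of
\cite[Section~4]{GLX}. A linear group $L$ containing $-1$ satisfies \Rm{} if
every $\chi\in\Irr(L)$ with $\chi(-1)=-\chi(1)$ is rational-valued. Only two
consequences of this condition will be needed.

\begin{lemma}\label{lem:rational}
Let $(L,W)$ be an eigenvector pair such that $L$ satisfies \Rm.
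\begin{enumerate}
\item If $x\in L$ is not conjugate to $-x$, then $x$ is rational. In
particular, elements of odd order are rational in $L$ and in every quotient of
$L$.
\item The Brauer character of $W$ is rational-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
A class function $f$ with $f(-g)=-f(g)$ for all $g$ is a linear combination of
the characters in \Rm. So it is constant on the generators of each cyclic
subgroup. For (2), apply this to the Brauer character extended by zero. For (1),
apply it to the difference of the characteristic functions of the classes of
$x$ and $-x$. If $x$ has odd order, then $-x$ has even order, and an element of
odd order in a quotient has a preimage of odd order.
\end{proof}

\begin{definition}
An eigenvector pair $(L,W)$ is \emph{$2$-terminal} if $L$ is irreducible,
satisfies \Rm, and has no normal elementary abelian $2$-subgroup that is not
contained in $Z$.
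\end{definition}

\begin{proposition}\label{prop:terminal}
Let $(H,V)$ be an eigenvector pair with $H$ rational and irreducible. Then $H$
transitively permutes the summands of a decomposition
$V=\bigoplus_{\alpha\in\Omega}W_\alpha$ such that $(H^W,W)$ is $2$-terminal for
each summand $W$.
\end{proposition}

\begin{proof}
Consider the decompositions permuted by $H$ for which the groups $L=H^W$ satisfy
\Rm. The decomposition with one summand is an example. Since $V$ is irreducible,
$H$ is always transitive on the summands and $L$ is irreducible on $W$. Choose
such a decomposition with $\dim W$ minimal. By Lemma~\ref{lem:blocks}, $(L,W)$
is an eigenvector pair.

If it is not $2$-terminal, then $L$ has a normal elementary abelian $2$-subgroup
$A>Z$. The common eigenspaces of $A$ on $W$ and their translates form a finer
decomposition of $V$ permuted by $H$. Let $U$ be one of these eigenspaces, with
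character $\lambda:A\to\{\pm1\}$. Then $H^U=L^U$ is a quotient of the inertia
group $L_\lambda$.

Let $\psi\in\Irr(L^U)$ with $\psi(-1)=-\psi(1)$. As characters of $L_\lambda$,
both $\psi$ and its Galois conjugates lie over $\lambda$. By the Clifford
correspondence \cite[Theorem~6.11]{Isaacs}, induction maps
$\Irr(L_\lambda\mid\lambda)$ injectively into $\Irr(L)$. The induced character
$\psi^L$ is rational by \Rm, and hence so is $\psi$. Thus $H^U$ satisfies \Rm,
against the minimality of $\dim W$.
\end{proof}

Proposition~\ref{prop:normal} now gives the division into two cases.

\begin{corollary}\label{cor:cases}
Let $(L,W)$ be $2$-terminal, and let $N/Z$ be a minimal normal subgroup of
$L/Z$. Then one of the following holds.
\begin{enumerate}
\item $N$ is an extraspecial $2$-group, absolutely irreducible on $W$.
\item $N/Z\cong S^r$ for a nonabelian simple group $S$, and $N/Z$ is the only
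minimal normal subgroup of $L/Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:normal}(3), with a single factor $N_1=N$, gives
$C_L(N)=Z$. If $N/Z$ is elementary abelian, then $N$ is nilpotent with center
$Z$, so it is an extraspecial $2$-group. Its faithful irreducible representation
in characteristic $p$ is unique, and is therefore realized over $\F_p$. So $W$
is homogeneous for $N$, and Proposition~\ref{prop:normal}(1) gives (1).

Otherwise $N=ZN'$ with $N'$ perfect. By the three subgroups lemma, an element
that centralizes $N/Z$ centralizes $N'$, and so lies in $Z$. This gives (2).
\end{proof}

\section{The extraspecial case}\label{sec:extraspecial}

\noindent\textbf{Assumptions.}
In this section $(L,W)$ and $N$ are as in Corollary~\ref{cor:cases}(1). We
write $|N|=2^{2k+3}$, so that $\dim W=2^{k+1}$, with $k\geq0$.

\medskip
The faithful irreducible representation of an extraspecial group of plus type
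is orthogonal. Hence $N$ has minus type, and after rescaling $B$ we may use the
following model. Let $\Gamma=\F_2^k$, and let $Q$ be any quaternion subgroup of
order $8$ in $\SL_2(p)$. Then $W$ is the space of functions
$v:\Gamma\to\F_p^2$, with
\[
 B(v,w)=\sum_{x\in\Gamma}\det(v(x),w(x)),
\]
and $N$ consists of the maps $g=[\epsilon,t,\chi]$ given by
\[
 (gv)(x)=\chi(x)\,\epsilon\,v(x+t)
 \qquad(\epsilon\in Q,\ t\in\Gamma,\ \chi\in\Irr(\Gamma)).
\]
Note that $g^2=\chi(t)\epsilon^2=\pm1$.

We begin with the fixed space of a subgroup $A\leq N$ of order $2^k$ with
$A\cap Z=1$. The maps $[1,0,\chi]$ form one such subgroup. For any such $A$, the
subspace $AZ/Z$ is maximal totally singular for the squaring form on $N/Z$, so
$C_N(A)/A\cong Q_8$.

\begin{lemma}\label{lem:plane}
We have $p=7$. For each $A$ as above, $P=C_W(A)$ is a plane on which $N_L(A)$
induces $\SL_2(3)$, with normal subgroup $C_N(A)/A$.
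\end{lemma}

\begin{proof}
The Brauer character $\varphi$ of $W$ vanishes on $N\setminus Z$, so
$\dim P=2$. The plane $P$ is nondegenerate because $p\nmid|A|$. Let
$J\leq\SL_2(p)$ be the group induced on it by $N_L(A)$. The unique involution of
$C_N(A)/A$ acts as $-1$, so this quaternion group is a normal subgroup of $J$.

Let $0\ne v\in P$. The group $C_N(v)$ contains $A$ and meets $Z$ trivially. It
is therefore abelian, and its image in $C_N(A)/A$ avoids the involution. So
$C_N(v)=A$, and any $h\in L$ with $hv=av$ normalizes $A$. Thus $J$ contains an
element with eigenvalues $a$ and $a^{-1}$, which has order $p-1$.

The Brauer character of $P$ takes the value $|A|^{-1}\sum_{c\in A}\varphi(xc)$
at a $p'$-element $x\in N_L(A)$, and this is rational by
Lemma~\ref{lem:rational}(2). If the image of $x$ in $J$ has order $n$, the same
value is $\zeta+\zeta^{-1}$ for a primitive $n$th root of unity $\zeta$. So the
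$p'$-elements of $J$ have order $1$, $2$, $3$, $4$ or $6$. Hence $p=7$, and $J$
has an element of order $6$ but none of order $8$. The normalizer of $Q_8$ in
$\SL_2(7)$ is the binary octahedral group $Q_8.S_3$, whose Sylow $2$-subgroups
contain elements of order $8$. Therefore $J\cong\SL_2(3)$.
\end{proof}

This already disposes of the two smallest ranks.

\begin{lemma}\label{lem:small}
We have $k\geq2$.
\end{lemma}

\begin{proof}
If $k=0$, then $L\cong\SL_2(3)$. Its elements of order $3$ are not rational,
contrary to Lemma~\ref{lem:rational}(1).

Let $k=1$. Identify the quadratic space $N/Z$ with the space of even subsets of
$\{1,\ldots,5\}$. The nonzero singular vectors are the subsets of size $4$, and
the isometry group is $S_5$. Let $\bar L\leq S_5$ be the image of $L$. Fix a
point $i$, let $e$ be its complement, and let $A$ be generated by a preimage of
$e$ in $N$. The two preimages of $e$ are conjugate in $N$, so the stabilizer
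$\bar L_i$ is the image of $N_L(A)$. The nonzero elements of
$C_N(A)/AZ=e^\perp/\langle e\rangle$ are the three partitions of $e$ into two
pairs. By Lemma~\ref{lem:plane}, $\bar L_i$ induces exactly $C_3$ on them. So
$\bar L_i$ consists of even permutations and contains a $3$-cycle.

Every $2$-element of $S_5$ fixes a point, so $\bar L\leq A_5$. Every point is
fixed by a $3$-cycle in $\bar L$, so $\bar L$ has more than one subgroup of
order $3$. Hence $\bar L$ is $A_4$ or $A_5$. These groups have nonrational
elements of order $3$ and $5$, respectively, contrary to
Lemma~\ref{lem:rational}(1).
\end{proof}

In larger rank we exhibit a vector that violates the eigenvector property. The
method is that of \cite[Section~6.3]{GLX}, but for our vector a rough count is
enough.

\begin{proposition}\label{prop:extraspecial}
Case \textup{(1)} of Corollary~\ref{cor:cases} does not occur.
\end{proposition}

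\begin{proof}
We know that $p=7$ and $k\geq2$. Take $Q=\langle\mathbf i,\mathbf j\rangle$ and
vectors $u,u'$, where
\[
 \mathbf i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \mathbf j=\begin{pmatrix}2&3\\3&-2\end{pmatrix},\qquad
 u=\begin{pmatrix}1\\0\end{pmatrix},\qquad
 u'=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:dets}
 \det(u,u')=\det(u,\mathbf iu')=\det(u,\mathbf ju')=\det(u,\mathbf iu)=1.
\end{equation}
Choose independent $e_1,e_2\in\Gamma$ and put $\Gamma_0=\langle e_1,e_2\rangle$.
Define $v\in W$ by $v(0)=u'$, $v(e_1)=v(e_2)=u$, and $v(x)=0$ otherwise. The
cosets of $Z$ in $N$ are represented by the maps $g=[\epsilon,t,\chi]$ with
$\epsilon\in\{1,\mathbf i,\mathbf j,\mathbf{ij}\}$. Let $n_c$ be the number of
cosets with $B(v,gv)=\pm c$. There is $h\in L$ with $hv=3v$, and then
$B(v,h^{-1}ghv)=9B(v,gv)=2B(v,gv)$. Hence $n_1=n_2=n_4$.

If $g^2=1$, then $B(v,gv)=B(gv,v)$, so $B(v,gv)=0$. The value is also zero if
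$t\notin\Gamma_0$. There remain $3\cdot2^k$ cosets with $t=0$, and $2^{k-1}$
cosets for each of the twelve pairs $(\epsilon,t)$ with $0\ne t\in\Gamma_0$.
Thus $n_1+n_2+n_4\leq9\cdot2^k$, and so $n_2\leq6\cdot2^{k-1}$.

Now let $0\ne t\in\Gamma_0$ and $g^2=-1$. The support of $v$ contains exactly
one pair $\{x,x+t\}$. Since
$\det(w',\epsilon w)=-\epsilon^2\det(w,\epsilon w')$ and
$\chi(t)\epsilon^2=-1$, its two points contribute equally, and
\[
 B(v,gv)=\pm2\det\bigl(v(x),\epsilon\,v(x+t)\bigr).
\]
By \eqref{eq:dets}, this is $\pm2$ for the six pairs with $t\in\{e_1,e_2\}$ and
$\epsilon\in\{1,\mathbf i,\mathbf j\}$, and also for $t=e_1+e_2$ and
$\epsilon=\mathbf i$. Hence $n_2\geq7\cdot2^{k-1}$, a contradiction.
\end{proof}

\section{Recognition of the simple group}\label{sec:recognition}

The group $S$ in Corollary~\ref{cor:cases}(2) is so far only a section of a
rational group, so the Feit--Seitz theorem does not yet apply to it. The
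following lemma bridges this gap by comparing normal subgroups of the whole
group with those of a block stabilizer.

\begin{lemma}\label{lem:two-blocks}
Let $(K,X)$ be an eigenvector pair, and suppose that $K$ transitively permutes
the summands of $X=\bigoplus_{\alpha\in\Delta}W_\alpha$. Let $D\lhd K$ consist
of the elements that act as $\pm1$ on each summand, and fix $\alpha\in\Delta$.
\begin{enumerate}
\item If $M\lhd K$ and the stabilizer $M_\alpha$ acts on $W_\alpha$ by signs,
then $M\leq D$.
\item If $K^{W_\alpha}/Z$ has a unique minimal normal subgroup and this subgroup
is nonabelian, then the same is true of $K/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that some $m\in M$ moves $\alpha$. Choose $u,w\in W_\alpha$
with $B(u,w)\ne0$, and $h\in K$ with $h(u+mw)=a(u+mw)$. Then $h$ fixes or
interchanges $\alpha$ and $m\alpha$. So $g=h^2$ fixes both, and
\[
 gu=a^2u,\qquad (m^{-1}gm)w=a^2w.
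\]
The commutator $g^{-1}m^{-1}gm$ lies in $M_\alpha$, so it acts on $W_\alpha$ as
$\pm1$. Therefore $gw=\pm a^2w$, and $B(u,w)=\pm a^4B(u,w)$. This contradicts
\eqref{eq:a}. Thus $M=M_\alpha$, and $M\leq D$ by normality and transitivity.

For (2), let $M_1,M_2\lhd K$ be subgroups, possibly equal, that are not
contained in $D$. By (1), the images of $(M_1)_\alpha$ and $(M_2)_\alpha$ in
$K^{W_\alpha}/Z$ are nontrivial normal subgroups. Both contain the minimal
normal subgroup, so they do not commute, and $[M_1,M_2]\not\leq D$. Hence no two
nontrivial normal subgroups of $K/D$ commute, which proves (2).
\end{proof}

\begin{proposition}\label{prop:recognition}
Let $(H,V)$ and $W=W_\alpha$ be as in Proposition~\ref{prop:terminal}, and
suppose that $L=H^W$ is in case \textup{(2)} of Corollary~\ref{cor:cases}. Then
$S$ is alternating or lies in $\mathcal E$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:two-blocks} to $(H,V)$, and let $M/D$ be the minimal normal
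subgroup of $H/D$. It is a direct power of a nonabelian composition factor $S_1$
of $H$. Let $\Delta$ be the $M$-orbit of $\alpha$, and put
\[
 b=|\Delta|,\qquad X=\bigoplus_{\gamma\in\Delta}W_\gamma,\qquad K=H^X.
\]
Since $H$ permutes the $M$-orbits, $(K,X)$ is an eigenvector pair by
Lemma~\ref{lem:blocks}, and $K^W=L$. Let $D_K$ consist of the elements of $K$
acting as $\pm1$ on each summand, and put $\Lambda=K/D_K$. By
Lemma~\ref{lem:two-blocks}(2), $\Lambda$ has a unique minimal normal subgroup.

The image $\bar M$ of $M$ in $\Lambda$ is nontrivial, because $M_\alpha$ does
not act on $W$ by signs, by Lemma~\ref{lem:two-blocks}(1). It is a normal
subgroup and a direct power of $S_1$, hence a product of minimal normal
subgroups of $\Lambda$. So $\bar M$ is the unique one. If $b=1$, then
$\Lambda=L/Z$ and $S\cong S_1$, and the Feit--Seitz theorem applies.

Let $b>1$. The only nonsolvable subgroup of $\SL_2(7)$ is the group itself, and
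its elements of order $7$ are not rational. So $W\ne\F_7^2$ by
Lemma~\ref{lem:rational}(1), and $|W|\geq11^2$. As $|D_K|\leq2^b$,
Lemma~\ref{lem:count} gives
\[
 |\Lambda|>(11/2)^b>4^b.
\]
We now pass to maximal blocks, as in the bounds of Praeger and Shalev
\cite{PSh} for quasiprimitive groups. Choose a $\Lambda$-invariant partition of
$\Delta$ into $m\geq2$ parts that are permuted primitively. This action is
faithful, since $\bar M$ is transitive on the parts. By (PS), $\Lambda$ is $A_m$
or $S_m$. Here $m\geq9$ because $m!>4^m$, and $\bar M=A_m$.

If $b>m$, then $A_{m-1}$ is transitive on a part of size $b/m>1$, so
$b\geq m(m-1)$. This gives $4^b\geq m^m>|\Lambda|$, which is false. Hence $b=m$.
Now $L/Z$ is a quotient of $\Lambda_\alpha$, which is $A_{m-1}$ or $S_{m-1}$.
Thus $S\cong A_{m-1}$.
\end{proof}

\section{Exclusion of the components}\label{sec:components}

\noindent\textbf{Assumptions.}
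In this section $(L,W)$, $N$ and $S$ are as in Corollary~\ref{cor:cases}(2).

\medskip
Let $N_1,\ldots,N_r$ be the preimages in $N$ of the simple factors of $N/Z$.
Then $N_i=ZT_i$, where the $T_i=N_i'$ are conjugate components of $L$ with
$Z(T_i)\leq Z$. Distinct components commute, so Proposition~\ref{prop:normal}
applies; let $Y$ and $F$ be as there. A perfect group that acts by signs acts
trivially. Hence exactly one component $T=T_i$ acts nontrivially on $Y$, and
\begin{equation}\label{eq:symplectic}
 Y\text{ is an absolutely irreducible symplectic }FT\text{-module}.
\end{equation}

\subsection{The exceptional groups}

These groups are too small for the counting bound.

\begin{proposition}\label{prop:exceptional}
The group $S$ does not lie in $\mathcal E$.
\end{proposition}

\begin{proof}
The image of $T$ on $Y$ is the image of $N'$, so it is normal in $L^Y$. Its
centralizer there is $Z$, by Proposition~\ref{prop:normal}(3), and its
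automorphism group embeds in $\Aut(S)$. With $d=\dim_FY$,
Lemma~\ref{lem:count} therefore gives
\[
 7^{d/2}\leq|Y|^{1/2}<|L^Y|\leq2|\Aut(S)|.
\]
By \cite{Atlas}, we have $|\Aut({\rm O}_8^+(2))|=1\,045\,094\,400<7^{14}/2$,
while $|\Aut(S)|\leq26\,127\,360<7^{10}/2$ for the other four groups in
$\mathcal E$. So $d<28$ in the first case and $d<20$ in the others. In view of
\eqref{eq:symplectic}, this contradicts (HM).
\end{proof}

\subsection{The alternating groups}

For double covers of alternating groups we use the following consequence of
\Rm.

\begin{lemma}\label{lem:cyclic}
No self-centralizing cyclic subgroup of $L/Z$ contains an involution whose
preimages in $L$ have order $4$.
\end{lemma}

\begin{proof}
Suppose that $xZ$ generates such a subgroup. Then $-1\in\langle x\rangle$ and
$4$ divides the order of $x$, so $-x$ generates $\langle x\rangle$. An element
conjugating $x$ to $-x$ would centralize $xZ$, and would thus lie in
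$\langle x\rangle$, which is absurd. So $x$ is neither conjugate to $-x$ nor
rational, contrary to Lemma~\ref{lem:rational}(1).
\end{proof}

\begin{proposition}\label{prop:alternating}
The group $S$ is not alternating.
\end{proposition}

\begin{proof}
Let $S=A_n$ with $n\geq5$, and suppose first that $T\cong A_n$. Every
irreducible $\overline{\F}_pS_n$-module has a nondegenerate invariant symmetric
form \cite[Section~11]{James}. Its restriction to $A_n$ is irreducible or is the
sum of two nonisomorphic irreducible modules. In the latter case a self-dual
summand is orthogonal to the other summand. So every self-dual irreducible
$\overline{\F}_pA_n$-module has a nonzero invariant symmetric form. By Schur's
lemma this contradicts \eqref{eq:symplectic}.

Hence $T$ is the double cover $2.A_n$, with center $Z$. Every $T_i$ then
contains $-1$ and acts nontrivially on $Y$. So $r=1$ and
$A_n\leq L/Z\leq\Aut(A_n)$. In $2.A_n$ the preimages of a double transposition
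have order $4$ \cite{Schur}. Each permutation in the following table generates
its own centralizer in $L/Z$ and has a double transposition among its powers.
\[
\begin{array}{c|l|l}
 L/Z&n&\text{cycle type}\\ \hline
 S_n&\text{odd}&(4,\,n-4)\\
 S_n&\text{even},\ n\geq8&(4,\,n-5,\,1)\\
 A_n&\text{odd},\ n\geq9&(4,\,2,\,n-6)\\
 A_n&\text{even},\ n\geq10&(4,\,2,\,n-7,\,1)
\end{array}
\]
Lemma~\ref{lem:cyclic} excludes these groups. Lemma~\ref{lem:rational}(1)
excludes $A_5$, $A_6$, $A_7$ and $A_8$, which have nonrational elements of order
$5$ or $7$.

We are left with $A_6<L/Z\leq\Aut(A_6)$. Each of $\PGL_2(9)$, $M_{10}$ and
$\Aut(A_6)$ has a self-centralizing cyclic subgroup of order $8$ \cite{Atlas}.
Its involution lies in $A_6$, so Lemma~\ref{lem:cyclic} applies. Finally, let
$L/Z=S_6$, and let $t_1,t_2,t_3$ be preimages of three disjoint transpositions.
They have the same square, and $(t_it_j)^2=-1$ for $i\ne j$. So they
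anticommute, and $(t_1t_2t_3)^2=-t_1^2$. Thus $t_1$ or $t_1t_2t_3$ has order
$4$, and a permutation of type $(3,2,1)$ or $(6)$, respectively, contradicts
Lemma~\ref{lem:cyclic}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to construct an eigenvector pair from a rational group. The argument
that the form is alternating is attributed to Gow in \cite{Debon,GLX}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $p\geq7$. Let $V$ be an irreducible submodule of the given module,
and let $H$ be generated by $-1$ and the image of the given group on $V$. Then
$H$ has the eigenvector property. It is rational, since rationality passes to
quotients and to direct products with $C_2$.

Each element of $H$ is conjugate to its inverse, so it has the same
characteristic polynomial on $V$ and on $V^*$. By the Brauer--Nesbitt theorem,
$V\cong V^*$, and so $V$ has a nondegenerate invariant bilinear form $B$. If
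$hv=av$, then $B(v,v)=a^2B(v,v)$. Hence $B$ is alternating, and $(H,V)$ is an
eigenvector pair.

Let $(L,W)$ be the $2$-terminal pair given by Proposition~\ref{prop:terminal}.
Since $a\ne\pm1$, we have $L\ne Z$, so Corollary~\ref{cor:cases} applies. Its
first case is impossible by Proposition~\ref{prop:extraspecial}. In the second,
$S$ is alternating or lies in $\mathcal E$, by
Proposition~\ref{prop:recognition}. This contradicts
Propositions~\ref{prop:exceptional} and~\ref{prop:alternating}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_p$ be a composition factor of a rational group $G$. Then some chief
factor $V=G_1/G_0$ of $G$ is an elementary abelian $p$-group. As $G/G_0$ is
rational, it has the eigenvector property on $V$. Theorem~\ref{thm:linear} gives
$p\leq5$.

Conversely, $S_3$ is rational and has composition factors $C_2$ and $C_3$. For
$C_5$, take the Frobenius group $\F_5^2\rtimes Q_8$, with $Q_8\leq\SL_2(5)$.
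Each of the six elements of order $4$ in $Q_8$ has an eigenline with eigenvalue
$2$. These lines are distinct, because the action is fixed-point-free, so they
are all the lines of $\F_5^2$. Thus the elements of $\F_5^2$ are rational. Every
other element is conjugate to an element of the rational group $Q_8$.
\end{proof}

\end{document}
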